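\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

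\title{Superposition and mimicking for conditional McKean--Vlasov equations with L\'evy common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider stochastic differential equations with random measurable coefficients, driven by a private noise and by a common noise made of a Brownian motion and a Poisson random measure of arbitrary intensity. We prove that every solution of the associated stochastic Fokker--Planck equation is the flow of conditional laws of a solution of the SDE. The only hypothesis is an almost sure weighted integrability condition. We also lift solutions of the non-local Fokker--Planck equation on the space of probability measures. We deduce conditional mimicking theorems and the reduction of open-loop mean field controls to Markovian ones. Such results were known for Brownian common noise and, in part, for common jumps of finite intensity. Our proof does not regularize the coefficients. After a random time change, we show by the Hahn--Banach theorem that a solution can be split into solutions along any finite partition of the state space. Repeated splitting produces the trajectories.
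\end{abstract}

\section{Introduction}

We study a particle in $\R^d$ which moves according to
\begin{multline}\label{eq:sde}
X_t=X_0+\int_0^t b(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s+\int_0^t\gamma(s,X_s)\,dB_s\\
+\int_{(0,t]\times\bar E}\chi\big(X_{s-},g(s,X_{s-},e)\big)\big(\bar N(ds,de)-ds\,\bar\nu(de)\big)
+\int_{(0,t]\times\bar E}\chi'\big(X_{s-},g(s,X_{s-},e)\big)\bar N(ds,de),
\end{multline}
together with its conditional law $\mu_t=\Law(X_t\mid\F_\infty)$ given the information $\FF=(\F_t)$ that it shares with a large population. Here $\chi(x,y)=y\one_{\{|y|\le1+|x|\}}$ and $\chi'(x,y)=y-\chi(x,y)$. The coefficients are $\FF$-predictable random functions. When their randomness comes from $\mu_{t-}$, \eqref{eq:sde} is a conditional McKean--Vlasov equation. Three sources of noise act on the particle.
\begin{enumerate}
\item The Brownian motion $B$ is common to the whole population.
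\item So is a Poisson random measure $N(dt,dz)$ of $\sigma$-finite intensity $dt\,\nu(dz)$. At an atom $(t,z)$ of $N$, the particle draws a private uniform mark $v$ and jumps by $g(t,X_{t-},(z,v))$.
\item The particle has its own Brownian motion $W$ and its own Poisson random measure. The measure $\bar N$ collects the atoms of the latter and the marked atoms of $N$.
\end{enumerate}
By It\^o's formula, $\mu$ solves the stochastic Fokker--Planck equation
\begin{equation}\label{eq:spde}
\mu_t(\varphi)=\mu_0(\varphi)+\int_0^t\mu_s(L_s\varphi)\,ds+\int_0^t\mu_s(\Gamma_s\varphi)\cdot dB_s+\int_{(0,t]\times E}\mu_{s-}(J_{s,z}\varphi)\,\tilde N(ds,dz),
\end{equation}
with operators defined in Section \ref{sec:model}. A \emph{superposition principle} is the converse statement: every solution of \eqref{eq:spde} comes from a solution of \eqref{eq:sde}, even when neither equation has uniqueness.

Without common noise, such principles are due to Ambrosio \cite{Amb}, Figalli \cite{Fig}, Trevisan \cite{Tre} and Bogachev, R\"ockner and Shaposhnikov \cite{BRS}. Non-local operators with linear growth are treated by R\"ockner, Xie and Zhang \cite{RXZ}. A parallel theory for abstract martingale problems goes back to Echeverr\'ia \cite{Ech}; see \cite{EK,KS}.

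With common noise, the main result is that of Lacker, Shkolnikov and Zhang \cite{LSZ}. They consider Brownian noises and coefficients whose $p$-th powers are integrable in expectation for some $p>1$. They lift solutions of \eqref{eq:spde} to \eqref{eq:sde}, and solutions of the Fokker--Planck equation on $\cP(\R^d)$ to \eqref{eq:spde}. From this they derive a conditional version of the mimicking theorems of \cite{Gyo,BS} and the Markovian reduction of mean field controls. Related liftings, in particular for Zakai equations, appear in \cite{Qiao,Reh,FM}. Unconditional mimicking with jumps is proved in \cite{LL}.

For common jumps, the closest result is the pathwise superposition principle of Bo, Wang, Wei and Yu \cite{BWWY}. They work with Lipschitz coefficients, no Brownian common noise and $\nu(E)<\infty$. They freeze a path of $N$ and concatenate over its finitely many atoms. This cannot be done when the atoms are dense in time, as they are for a stable common noise. To our knowledge, superposition and conditional mimicking have remained open in that case.

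We prove them for every $\sigma$-finite intensity, with simultaneous Brownian common noise, private jumps and measurable coefficients. Theorems \ref{thm:main} and \ref{thm:second} are the two superposition principles, Theorem \ref{thm:mimic} is the mimicking theorem, and Corollary \ref{cor:control} is the application to control. No moment of the noise or of $\mu$ is needed. When there are no jumps, the results also remove the exponent $p>1$ from \cite{LSZ}.

The proofs in \cite{Fig,Tre,RXZ,LSZ} approximate the equation by regular ones. We argue differently, in four steps.
\begin{itemize}
\item We run the equation on the clock given by its integrated mean activity. This makes the mean characteristics bounded.
\item We test \eqref{eq:spde} against all bounded martingales of $\FF$, and prove an inequality of Kato type for maxima of test functions.
\item We deduce that a solution splits into solutions along any finite partition of the state space. Iterating gives a process with conditional laws $\mu_t$.
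\item We identify its characteristics, first in its own filtration and then given $\F_\infty$, and construct the private noise.
\end{itemize}
The combination of a convexity inequality with the Hahn--Banach theorem is the idea of Echeverr\'ia's proof \cite[Theorem 4.9.17]{EK}. Time changes by an integrated intensity are classical. L\"ocherbach, Loukianova and Marini \cite{LLM} use one to obtain tightness without moments for mean field systems with stable common noise in the limit. The derivation of mimicking from superposition follows \cite{LSZ}.

Sections \ref{sec:notation} and \ref{sec:model} contain the definitions and statements. Section \ref{sec:compact} proves a superposition principle on compact spaces, which is the core of the paper. The three theorems are derived in Sections \ref{sec:main}--\ref{sec:mimic}. Auxiliary facts are in the Appendix.

\section{Notation}\label{sec:notation}

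$\cP(S)$ is the set of probability measures on $S$ with the weak topology, and $m(\varphi)=\int\varphi\,dm$. Matrices carry the Hilbert--Schmidt norm and its inner product $A:A'$. The Moore--Penrose inverse of $A$ is $A^+$.

Filtrations satisfy the usual conditions. A function of $(t,\omega,x)$ is \emph{predictable} if it is measurable for the product of the predictable and Borel $\sigma$-fields. In integrals with respect to $dt$ or to a continuous martingale, we do not distinguish a c\`adl\`ag process from its left limits.

$\T_d$ is the space of smooth functions on $\R^d$ that are constant outside a compact set and take the same value at all infinite ends, that is, $\T_d=C_c^\infty(\R^d)+\R$. It is separable for the norm
\[
\|\varphi\|_*=\sup_x\big(|\varphi(x)|+(1+|x|)|\nabla\varphi(x)|+(1+|x|)^2|\nabla^2\varphi(x)|\big).
\]

An extension $(\bar\Omega,\GG,\bar\PP)$ of $(\Omega,\FF,\PP)$ is \emph{compatible} if $\bar\E[H\mid\F_\infty]$ is $\F_t$-measurable for every bounded $\G_t$-measurable $H$. Equivalently, $\FF$-martingales are $\GG$-martingales. We write $\HH=(\mathcal H_t)$ for the usual augmentation of $(\G_t\vee\F_\infty)$.

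\section{Model, assumptions and main results}\label{sec:model}

\subsection{The particle equation}

Let $(\Omega,\FF,\PP)$ carry an $r$-dimensional $\FF$-Brownian motion $B$ and an $\FF$-Poisson random measure $N$ on $\R_+\times E$ of intensity $dt\,\nu(dz)$. Here $E$ is standard Borel and $\nu$ is $\sigma$-finite. The filtration may be larger than the one generated by $(B,N)$. We write $\tilde N$ for the compensated measure.

Let $\bar E$ be the disjoint union of $E\times[0,1]$ and $\R_+$. Let $\bar\nu$ be $\nu(dz)\,dv$ on the first part and Lebesgue measure on the second. The coefficients $b(t,x)\in\R^d$, $\sigma(t,x)\in\R^{d\times d}$, $\gamma(t,x)\in\R^{d\times r}$ and $g(t,x,e)\in\R^d$ are $\FF$-predictable. We denote by $K(t,x,dy)$ the image of Lebesgue measure on $\R_+$ under $g(t,x,\cdot)$, restricted to $y\ne0$. It is the L\'evy kernel of the private jumps.

\begin{definition}
A \emph{private noise} on a compatible extension is a $\GG$-adapted pair $(W,\bar N)$ such that:
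\begin{enumerate}
\item $W$ is a $d$-dimensional $\HH$-Brownian motion;
\item $\bar N$ is an integer-valued random measure on $\R_+\times\bar E$, whose atoms in $E\times[0,1]$ are the atoms of $N$ provided with one mark each;
\item the $\HH$-compensator $\bar N^p$ of $\bar N$ is $N(dt,dz)\,dv$ on $E\times[0,1]$ and $dt\,de$ on $\R_+$.
\end{enumerate}
\end{definition}

Thus $W$, the marks and the private atoms have their natural laws conditionally on $\F_\infty$. In the filtration $\GG$, the measure $\bar N$ is Poisson with intensity $dt\,\bar\nu(de)$. The integrals in \eqref{eq:sde} are taken in $\GG$.

\subsection{The equations for the conditional law}

Let $Q_{t,z}(x,\cdot)$ be the law of $x+g(t,x,(z,V))$, with $V$ uniform on $[0,1]$. For $\varphi\in\T_d$, put
\begin{gather*}
L\varphi=b\cdot\nabla\varphi+\tfrac12(\sigma\sigma^\top+\gamma\gamma^\top):\nabla^2\varphi+\int_{\bar E}\big[\varphi(x+g)-\varphi(x)-\chi(x,g)\cdot\nabla\varphi(x)\big]\bar\nu(de),\\
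\Gamma\varphi=\gamma^\top\nabla\varphi,\qquad J_{t,z}\varphi=Q_{t,z}\varphi-\varphi.
\end{gather*}
A \emph{solution} of \eqref{eq:spde} is a c\`adl\`ag $\FF$-adapted $\cP(\R^d)$-valued process which satisfies \eqref{eq:spde} for all $\varphi\in\T_d$.

The coefficients are \emph{Markovian} if they are Borel functions of $(t,x,m)$, and of $e$ in the case of $g$, where $m\in\cP(\R^d)$. In \eqref{eq:sde} and \eqref{eq:spde} they are then evaluated at $m=\mu_{t-}$. A \emph{cylinder function} is a function $F(m)=f(m(\psi))$ with $\psi\in\T_d^k$ and $f\in C^\infty(\R^k)$. Writing $u=m(\psi)$, we set
\begin{multline}\label{eq:M}
\M_tF(m)=\nabla f(u)\cdot m(L_t\psi)+\frac12\sum_{i,j}\partial_{ij}f(u)\,m(\Gamma_t\psi_i)\cdot m(\Gamma_t\psi_j)\\
+\int_E\big[f\big(u+m(J_{t,z}\psi)\big)-f(u)-\nabla f(u)\cdot m(J_{t,z}\psi)\big]\nu(dz).
\end{multline}
This does not depend on the representation of $F$. Indeed, it can be expressed through $F(mQ_{t,z})-F(m)$ and the first two derivatives of $F$ in the directions $\delta_x-m$.

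\subsection{Assumptions}

The size of the coefficients is measured by the following function, with weights similar to those of \cite{BRS}:
\begin{equation}\label{eq:kappa}
\kappa(t,x)=\frac{|b|}{1+|x|}+\frac{|\sigma|^2+|\gamma|^2}{(1+|x|)^2}+\int_{\bar E}1\wedge\frac{|g|^2}{(1+|x|)^2}\,\bar\nu(de).
\end{equation}
Use Taylor's formula when $|g|\le(1+|x|)/2$, and bound each term separately otherwise. This gives
\begin{equation}\label{eq:taylor}
|L\varphi|\le C\|\varphi\|_*\kappa,\qquad |\Gamma\varphi|^2+\int_{\bar E}|\varphi(x+g)-\varphi(x)|^2\,\bar\nu(de)\le C\|\varphi\|_*^2\kappa.
\end{equation}

\begin{assumption}\label{ass:mu}
Almost surely, $\int_0^T\mu_t(\kappa(t,\cdot))\,dt<\infty$ for all $T$.
\end{assumption}

\begin{assumption}\label{ass:P}
The coefficients are Markovian, and $(P_t)$ is a Borel curve in $\cP(\cP(\R^d))$ such that $\int_0^T\int m(\kappa(t,\cdot,m))\,P_t(dm)\,dt<\infty$ for all $T$.
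\end{assumption}

\begin{example}
Consider $dX=\beta(t,X)\,dt+c_1(t,X_-)\,dZ^1+c_2(t,X_-)\,dZ^2$, where $Z^1$ is a common and $Z^2$ a private L\'evy process. If $|\beta|+|c_1|+|c_2|\le C(1+|x|)$, then $\kappa$ is bounded, whatever the L\'evy measures are. The integrability conditions above then hold automatically. This includes stable noises of every index.
\end{example}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $\mu$ be a solution of \eqref{eq:spde} which satisfies Assumption \ref{ass:mu}. There is a compatible extension of $(\Omega,\FF,\PP)$ carrying a private noise and a c\`adl\`ag adapted solution $X$ of \eqref{eq:sde} such that
\[
\mu_t=\Law(X_t\mid\F_\infty)=\Law(X_t\mid\F_t)\quad\text{a.s., for every }t\ge0.
\]
\end{theorem}

\begin{theorem}\label{thm:second}
Suppose that Assumption \ref{ass:P} holds and that, for all cylinder functions $F$,
\begin{equation}\label{eq:fpe}
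P_t(F)=P_0(F)+\int_0^tP_s(\M_sF)\,ds,\qquad t\ge0.
\end{equation}
Then some filtered space carries $(B,N)$ and a solution $\mu$ of \eqref{eq:spde} with $\Law(\mu_t)=P_t$ for all $t$. It is the flow of conditional laws of a solution of the conditional McKean--Vlasov equation \eqref{eq:sde}.
\end{theorem}

For the mimicking theorem, take a compatible extension with a private noise. Let $X$ satisfy \eqref{eq:sde} with the coefficients replaced by arbitrary $\GG$-predictable processes $b^0_t,\sigma^0_t,\gamma^0_t,g^0_t(e)$. Define $K^0_t$, $Q^0_{t,z}$ and $\kappa^0_t$ from them as above, with $x=X_{t-}$. Let $\mu_t=\Law(X_t\mid\F_\infty)$. It has a c\`adl\`ag version, which is $\FF$-adapted by compatibility.

We use two conditional expectations under the measure $dt\,\bar\PP$. The first, $[\,\cdot\,]_1$, is given $X_{t-}$ and the $\FF$-predictable $\sigma$-field. The second, $[\,\cdot\,]_2$, is given $(t,X_{t-},\mu_{t-})$. We view them as functions of $(t,\omega,x)$ and of $(t,x,m)$ respectively.

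\begin{theorem}\label{thm:mimic}
Suppose that $\bar\E\int_0^T\kappa^0_t\,dt<\infty$ for all $T$.
\begin{enumerate}
\item[(a)] Take any coefficients such that
\[
b=[b^0]_1,\quad\gamma=[\gamma^0]_1,\quad\sigma\sigma^\top+\gamma\gamma^\top=[\sigma^0\sigma^{0\top}+\gamma^0\gamma^{0\top}]_1,\quad K=[K^0]_1,\quad Q_z=[Q^0_z]_1.
\]
On a compatible extension of $(\Omega,\FF,\PP)$, equation \eqref{eq:sde} has a solution $\hat X$ with $\Law(\hat X_t\mid\F_\infty)=\mu_t$ for all $t$.
\item[(b)] Suppose that $\gamma^0_t=\gamma(t,X_{t-},\mu_{t-})$ and that $g^0_t(e)=g(t,X_{t-},\mu_{t-},e)$ for $e\in E\times[0,1]$, with Borel functions $\gamma$ and $g$. Complete these by any Markovian coefficients such that
\[
b=[b^0]_2,\qquad\sigma\sigma^\top=[\sigma^0\sigma^{0\top}]_2,\qquad K=[K^0]_2.
\]
On some filtered space, the conditional McKean--Vlasov equation \eqref{eq:sde} has a solution $(\hat X,\hat\mu)$ with $\Law(\hat X_t,\hat\mu_t)=\Law(X_t,\mu_t)$ for all $t$.
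\end{enumerate}
In both cases such coefficients exist.
\end{theorem}

Now let the Markovian coefficients $b$, $\sigma$ and $g|_{\R_+}$ depend also on a control $a$ in a closed convex set $A\subset\R^q$. Fix a horizon $T$. A \emph{weak control} consists of a filtered space with $(B,N)$, a compatible extension with a private noise, a $\GG$-predictable $A$-valued process $\alpha$, and a solution $(X,\mu)$ of the controlled equation on $[0,T]$. We require $\bar\E\int_0^T(\kappa^0_t+|\alpha_t|)\,dt<\infty$. The cost is
\[
\bar\E\Big[\int_0^T\ell(t,X_t,\mu_t,\alpha_t)\,dt+\ell_T(X_T,\mu_T)\Big],
\]
with nonnegative Borel functions $\ell$ and $\ell_T$.

\begin{corollary}\label{cor:control}
Suppose that $b$, $\sigma\sigma^\top$ and $K$ are affine in $a$ and that $\ell$ is convex in $a$. For every weak control there is a weak control of the form $\hat\alpha(t,\hat X_{t-},\hat\mu_{t-})$ with the same laws of $(X_t,\mu_t)$ and no larger cost. In particular, weak open-loop controls and Markovian controls have the same value.
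\end{corollary}

\section{Superposition on a compact space}\label{sec:compact}

In this section $S$ is a compact metric space. We fix a dense linear subspace $\T$ of $C(S)$ such that $\Phi\circ\psi\in\T$ whenever $\psi\in\T^k$ and $\Phi\in C^\infty(\R^k)$. We allow $N$ to have compensator $dt\,\nu_t(dz)$, where $\nu_t=\lambda_t\nu$ and $\lambda$ is predictable with values in $(0,1]$. We also allow $B$ and $N$ to be absent.

We are given linear maps $L$ and $\Gamma$ from $\T$ to the predictable functions of $(t,\omega,x)$, with values in $\R$ and $\R^r$ respectively. We are also given a predictable Markov kernel $Q_{t,z}$ on $S$ and a finite predictable function $\kappa\ge0$. Put $J_{t,z}\varphi=Q_{t,z}\varphi-\varphi$ and
\[
D_\Phi(u,u')=\Phi(u')-\Phi(u)-\nabla\Phi(u)\cdot(u'-u).
\]

\begin{assumption}\label{ass:abs}
For $\psi\in\T^k$ and $\Phi\in C^\infty(\R^k)$, the following hold.
\begin{enumerate}
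\item[(a)] $|L(\Phi\circ\psi)|\le C_\psi\|\Phi\|_{C^2}\,\kappa$, where the norm is taken on a ball depending only on $\psi$.
\item[(b)] $\Gamma(\Phi\circ\psi)=\sum_i\partial_i\Phi(\psi)\,\Gamma\psi_i$.
\item[(c)] If $\Phi$ is convex, then
\[
L(\Phi\circ\psi)\ge\nabla\Phi(\psi)\cdot L\psi+\frac12\sum_{i,j}\partial_{ij}\Phi(\psi)\,\Gamma\psi_i\cdot\Gamma\psi_j+\iint D_\Phi\big(\psi(x),\psi(x')\big)Q_{t,z}(x,dx')\,\nu_t(dz).
\]
\end{enumerate}
\end{assumption}

Taking $\Phi=\pm1$ shows that $L1=0$ and $\Gamma1=0$. Taking $\Phi(u)=u^2$ shows that
\begin{equation}\label{eq:bound}
|L\varphi|+|\Gamma\varphi|^2+\iint|\varphi(x')-\varphi(x)|^2\,Q_{t,z}(x,dx')\,\nu_t(dz)\le C_\varphi\kappa.
\end{equation}

\begin{proposition}\label{prop:compact}
Suppose that Assumption \ref{ass:abs} holds. Let $\mu$ be a c\`adl\`ag adapted $\cP(S)$-valued process satisfying Assumption \ref{ass:mu}, and \eqref{eq:spde} for all $\varphi\in\T$. Let $(T_u)_{u\ge0}$ be the inverse of the clock
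\[
A_t=t+\int_0^t\mu_s(\kappa_s)\,ds.
\]
There are a compatible extension and a c\`adl\`ag $\GG$-adapted $S$-valued process $X$ with the following properties.
\begin{enumerate}
\item[(i)] $\Law(X_\tau\mid\F_\infty)=\mu_\tau$ for every finite $\F_\infty$-measurable time $\tau$.
\item[(ii)] For $\varphi\in\T$ and $n\ge1$, the process
\[
R^\varphi_t=\varphi(X_t)-\varphi(X_0)-\int_0^tL_s\varphi(X_s)\,ds-\int_0^t\Gamma_s\varphi(X_s)\cdot dB_s-\int_{(0,t]\times E}J_{s,z}\varphi(X_{s-})\,\tilde N(ds,dz),
\]
stopped at $T_n$, is a uniformly integrable $\HH$-martingale.
\end{enumerate}
\end{proposition}

The stochastic integrals in (ii) are taken in $\GG$. They are square integrable up to $T_n$, by (i) and \eqref{eq:bound}. Hence $\varphi(X)-\int L\varphi(X)\,ds$, stopped at $T_n$, is a $\GG$-martingale. For $\varphi\ge0$, optional stopping gives
\begin{equation}\label{eq:max}
\varepsilon\,\bar\PP\Big(\sup_{t\le T_n}\varphi(X_t)>\varepsilon\Big)\le\E\mu_0(\varphi)+\E\int_0^{T_n}\mu_t(|L_t\varphi|)\,dt.
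\end{equation}

\subsection{The time change}

The clock $A$ is continuous, strictly increasing and unbounded. Put $\beta_t=(1+\mu_{t-}(\kappa_t))^{-1}$, with $\beta_t=1$ on the null set where $\mu_{t-}(\kappa_t)=\infty$. Then $dT_u=\beta_{T_u}du$.

In the filtration $(\F_{T_u})$, the process $\int_0^{T_u}\beta^{-1/2}dB$ is a Brownian motion. The time-changed measure $N$ has compensator $du\,(\beta\lambda)_{T_u}\nu(dz)$. The process $\mu_{T_u}$ solves \eqref{eq:spde} for these noises, with data $(\beta L,\beta^{1/2}\Gamma,Q,\beta\kappa)$ evaluated at $T_u$. These data satisfy Assumption \ref{ass:abs}.

Suppose that the proposition holds for the new equation, with process $X'$ and filtration $\GG'$. Put $X_t=X'_{A_t}$ and $\G_t=\G'_{A_t}$. Compatibility is preserved, because the $A_t$ are stopping times of $(\F_{T_u})$. Properties (i) and (ii) are preserved too, because stochastic integrals commute with continuous time changes. For the rest of the section we may therefore assume that
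\begin{equation}\label{eq:norm}
\mu_t(\kappa_t)\le1\qquad dt\,\PP\text{-a.e.},
\end{equation}
and it suffices to prove (ii) on bounded time intervals.

\subsection{Components and their weak formulation}

Let $\mathfrak m=dt\,\PP(d\omega)\,\mu_{t-}(dx)$, viewed as a measure on the predictable $\sigma$-field of $\R_+\times\Omega\times S$.

A \emph{component} on $[s,\infty)$ is a c\`adl\`ag adapted process of measures $(\eta_t)_{t\ge s}$ with $0\le\eta_t\le\mu_t$ which satisfies \eqref{eq:spde} from time $s$ on. By the Radon--Nikodym theorem it has a predictable \emph{density} $\theta\in[0,1]$, meaning that $\eta_t=\theta_t\mu_t$ for a.e.\ $(t,\omega)$. Its mass $\eta_t(S)$ is constant in $t$. Its jumps can be read off the equation:
\begin{equation}\label{eq:jumps}
\eta_t=\eta_{t-}Q_{t,z}\ \text{ if $(t,z)$ is an atom of $N$},\qquad\eta_t=\eta_{t-}\ \text{ at all other times}.
\end{equation}

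Let $c$ be a bounded predictable process which vanishes after some deterministic time $T$. It defines a \emph{test process}
\[
Y_t=\E\Big[\int_t^\infty c_u\,du\Bigm|\F_t\Big]=M_t-\int_0^tc_u\,du.
\]
Here $M$ is a bounded martingale, and $Y$ vanishes after $T$. By the Riesz theorem there are square integrable predictable functions $Z$ and $U$ such that
\begin{equation}\label{eq:ZU}
\E\Big[M_\infty\Big(\int H\cdot dB+\int G\,d\tilde N\Big)\Big]=\E\int_0^\infty\Big(H_t\cdot Z_t+\int G_{t,z}U_{t,z}\,\nu_t(dz)\Big)dt
\end{equation}
for all square integrable predictable $H$ and $G$. They vanish after $T$. In other words,
\[
d\langle M,B\rangle_t=Z_t\,dt,\qquad\E\int G\,\Delta Y\,dN=\E\iint GU\,d\nu_t\,dt.
\]

Let $\mathcal D$ be the algebraic tensor product of $\T$ with the space of test processes. For $f_t(x)=\varphi(x)Y_t$, put
\[
\A f=-c\varphi+Y_{t-}L\varphi+Z\cdot\Gamma\varphi+\int U_{t,z}\,J_{t,z}\varphi\;\nu_t(dz),
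\]
and extend $\A$ to $\mathcal D$ by linearity. By \eqref{eq:bound} and \eqref{eq:norm}, $\A f\in L^1(\mathfrak m)$.

\begin{lemma}\label{lem:weak}
Let $\rho$ be an $\F_s$-measurable random measure of mass at most one, and let $\theta\in[0,1]$ be predictable. There is a component on $[s,\infty)$ with initial value $\rho$ and density $\theta$ if and only if
\begin{equation}\label{eq:weak}
\E\rho(f_s)=-\E\int_s^\infty\mu_t(\theta\,\A f)\,dt\qquad\text{for all }f\in\mathcal D.
\end{equation}
\end{lemma}

\begin{proof}
For $\varphi\in\T$ and $t\ge s$, define
\[
V^\varphi_t=\rho(\varphi)+\int_s^t\mu_u(\theta L\varphi)\,du+\int_s^t\mu_u(\theta\Gamma\varphi)\cdot dB_u+\int_{(s,t]\times E}\mu_{u-}(\theta J\varphi)\,d\tilde N.
\]
Let $f=\varphi Y$. Integrate $V^\varphi Y$ by parts on $[s,T]$, where $Y_T=0$, and use \eqref{eq:ZU}. This gives
\[
0=\E\rho(f_s)+\E\int_s^\infty\mu_t(\theta\,\A f)\,dt+\E\int_s^\infty c_t\big(\mu_t(\theta\varphi)-V^\varphi_t\big)\,dt.
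\]
As $c$ is arbitrary, \eqref{eq:weak} holds if and only if $\mu_t(\theta\varphi)=V^\varphi_t$ a.e.\ for every $\varphi$. This proves the direct implication.

For the converse, fix a countable dense subset of $\T$. Almost surely, the equality holds for all $\varphi$ in this subset, on a set of times of full measure. Since the $V^\varphi$ are c\`adl\`ag and $S$ is compact, the measures $\theta_t\mu_t$ have one-sided weak limits along this set of times. Their right limits define a c\`adl\`ag adapted process $\eta\le\mu$ with density $\theta$. For each $\varphi\in\T$, the right-continuous processes $\eta(\varphi)$ and $V^\varphi$ agree a.e., hence everywhere. So $\eta$ is a component, and $\eta_s=\rho$.
\end{proof}

\subsection{Splitting a component}

\begin{lemma}\label{lem:kato}
For a component $\eta$ on $[s,\infty)$ and $f^1,\dots,f^k\in\mathcal D$,
\[
\E\,\eta_s\big(\max_if^i_s\big)\le\E\int_s^\infty\eta_t\big(\max_i(-\A f^i)\big)\,dt.
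\]
\end{lemma}

\begin{proof}
Write $f=(f^1,\dots,f^k)=\varphi Y$. Here $\varphi$ is a $k\times n$ matrix with entries in $\T$, and $Y$ is a vector of $n$ test processes vanishing after $T>s$. Then $c$, $M$ and $U$ are vectors, and $Z$ is the matrix with rows $Z^1,\dots,Z^n$. For smooth $\Phi$, put $F(x,y)=\Phi(\varphi(x)y)$.

\step1 We claim that
\begin{equation}\label{eq:ito}
\E\big[\Phi(0)\,\eta_T(S)-\eta_s(\Phi(f_s))\big]=I_1+I_2+I_3,
\end{equation}
where, with $F$ and its derivatives evaluated at $y=Y_{t-}$ unless stated otherwise,
\begin{align*}
I_1&=\E\int_s^T\eta_t\Big(LF-c\cdot\nabla_yF+\sum_jZ^j\cdot\Gamma\partial_{y_j}F\Big)dt,\qquad
I_2=\frac12\,\E\int_s^T\eta_t(\nabla_y^2F):d\langle M^c\rangle_t,\\
I_3&=\E\sum_{s<t\le T}\Big[\eta_t\big(F(\cdot,Y_t)-F(\cdot,Y_{t-})\big)-\eta_{t-}(\nabla_yF)\cdot\Delta Y_t\Big].
\end{align*}

If $\Phi$ is a polynomial, then $F$ is a finite sum of products $\psi(x)p(y)$, with $\psi\in\T$ and $p$ a polynomial. For such a product, \eqref{eq:ito} is It\^o's formula for $\eta_t(\psi)p(Y_t)$. The stochastic integrals have mean zero, since both factors are bounded and \eqref{eq:bound} and \eqref{eq:norm} hold.

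Every term of \eqref{eq:ito} is linear in $\Phi$. It is also continuous for the $C^2$ norm on a large ball. For $I_1$ and $I_2$, this follows from Assumption \ref{ass:abs}(a),(b). By \eqref{eq:jumps}, the summand of $I_3$ is bounded by
\[
C\|\Phi\|_{C^2}\big(|\Delta Y_t|^2+|\Delta Y_t|\,\delta_t\big).
\]
Here $\delta_t=\iint|\varphi(x')-\varphi(x)|\,Q_{t,z}(x,dx')\,\eta_{t-}(dx)$ at an atom $(t,z)$ of $N$, and $\delta_t=0$ at other times. By \eqref{eq:bound}, $\E\sum_{t\le T}\delta_t^2<\infty$. Polynomial approximation now gives \eqref{eq:ito} for every smooth $\Phi$.

\step2 Let $\Phi$ be convex. Write $u=f_{t-}(x)$, and let $\Gamma f$ be the $k\times r$ matrix with rows $\Gamma f^i_{t-}$. By Assumption \ref{ass:abs}(b),(c), the function integrated in $I_1$ is at least
\begin{multline}\label{eq:lower}
\nabla\Phi(u)\cdot\Big(\A f-\int(J\varphi)U\,d\nu_t\Big)+\nabla^2\Phi(u):\Big(\tfrac12\Gamma f\,(\Gamma f)^\top+\Gamma f\,(\varphi Z)^\top\Big)\\
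+\iint D_\Phi\big(u,f_{t-}(x')\big)\,Q_{t,z}(x,dx')\,\nu_t(dz).
\end{multline}
The matrix measure $d\langle M^c\rangle-ZZ^\top dt$ is the bracket of $M^c-\int Z\,dB$, so it is nonnegative. Hence $I_2$ and the middle term of \eqref{eq:lower} together contribute at least
\[
\frac12\,\E\int_s^T\eta_t\Big(\nabla^2\Phi(u):(\Gamma f+\varphi Z)(\Gamma f+\varphi Z)^\top\Big)dt\ge0.
\]

We turn to the jumps. At a time which carries no atom of $N$, the summand of $I_3$ equals $\eta_{t-}(D_\Phi(f_{t-},f_t))\ge0$. In the last term of \eqref{eq:lower} we may replace $dt\,\nu_t(dz)$ by $N(dt,dz)$ under the expectation. We add the result to the summands of $I_3$ at the atoms. By \eqref{eq:jumps}, an atom $(t,z)$ then contributes the integral against $\eta_{t-}(dx)\,Q_{t,z}(x,dx')$ of
\begin{multline*}
\Phi(f_t(x'))-\Phi(f_{t-}(x'))-\nabla\Phi(u)\cdot\varphi(x)\Delta Y_t+D_\Phi\big(u,f_{t-}(x')\big)\\
=D_\Phi\big(u,f_t(x')\big)+\nabla\Phi(u)\cdot\big(\varphi(x')-\varphi(x)\big)\Delta Y_t.
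\end{multline*}
The first term on the right is nonnegative. By \eqref{eq:ZU}, the second has total expectation
\[
\E\int_s^T\eta_t\Big(\nabla\Phi(u)\cdot\int(J\varphi)U\,d\nu_t\Big)dt,
\]
which cancels the corresponding term of \eqref{eq:lower}. We have shown that
\[
\E\,\eta_s(\Phi(f_s))\le\Phi(0)\,\E\,\eta_T(S)-\E\int_s^T\eta_t\big(\nabla\Phi(f_{t-})\cdot\A f\big)\,dt.
\]

\step3 Take $\Phi(u)=\varepsilon\log\sum_ie^{u_i/\varepsilon}$. Then $\Phi(u)\ge\max_iu_i$, $\Phi(0)=\varepsilon\log k$, and $\nabla\Phi$ is a probability vector. Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:split}
Let $\eta$ be a component on $[s,\infty)$ and let $C_1,\dots,C_k$ be a Borel partition of $S$. There are components $\eta^1,\dots,\eta^k$ on $[s,\infty)$ with $\eta^i_s=\one_{C_i}\eta_s$ and $\sum_i\eta^i=\eta$.
\end{lemma}

\begin{proof}
Let $\theta$ be the density of $\eta$, and let $\mathfrak n=\one_{\{t>s\}}\theta\,\mathfrak m$. On $L^1(\mathfrak n)^k$, consider the sublinear functional $p(h)=\mathfrak n(\max_ih_i)$. By Lemma \ref{lem:kato},
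\[
\sum_i\E\,\eta_s(\one_{C_i}f^i_s)\le p(-\A f^1,\dots,-\A f^k),\qquad f^1,\dots,f^k\in\mathcal D.
\]
Applying this to $\pm f$ shows that the left side vanishes when all $\A f^i$ vanish $\mathfrak n$-a.e. The left side is therefore a linear functional of $(-\A f^i)_i$, dominated by $p$.

By the Hahn--Banach theorem it extends to $L^1(\mathfrak n)^k$, and the extension is still dominated by $p$. It is then continuous, so it has the form $h\mapsto\sum_i\mathfrak n(\theta_ih_i)$ with bounded predictable $\theta_i$. Vectors $h$ with all coordinates nonpositive show that $\theta_i\ge0$. Vectors with equal coordinates show that $\sum_i\theta_i=1$.

Taking only one nonzero $f^i$, we obtain \eqref{eq:weak} for the pair $(\one_{C_i}\eta_s,\theta_i\theta)$. Lemma \ref{lem:weak} provides $\eta^i$. The sum of the $\eta^i$ has density $\theta$, so it equals $\eta$ by right-continuity.
\end{proof}

\subsection{Proof of Proposition \ref{prop:compact}}

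Let $\DD_n=\{j2^{-n}:0\le j\le n2^n\}$ and $\DD=\bigcup_n\DD_n$. Let $(\xi_q)_{q\in\DD}$ be the coordinates of the compact metrizable space $S^\DD$. For each $s\in\DD$, fix a countable family $\mathcal C_s$ of continuous $[0,1]$-valued functions, each depending on finitely many coordinates $\xi_q$ with $q\le s$. We choose it to contain $1$ and to be dense in $C(S^{\DD\cap[0,s]},[0,1])$.

\step1 \emph{Finite trees.} Fix $n$ and write $t_j=j2^{-n}$. Take a finite Borel partition of $S$ into cells of diameter at most $1/n$, and choose a point in each cell.

We apply Lemma \ref{lem:split} repeatedly, starting from $\eta^\emptyset=\mu$. For each word $w=(C_0,\dots,C_{j-1})$ of cells and each cell $C$, we obtain a component $\eta^{wC}$ on $[t_j,\infty)$ such that
\[
\eta^{wC}_{t_j}=\one_C\,\eta^w_{t_j},\qquad\sum_C\eta^{wC}=\eta^w\quad\text{on }[t_j,\infty).
\]
The masses of the $\eta^w$ are constant in time. They therefore form a consistent family of probabilities on words. Replace each cell by its chosen point, and set the coordinates outside $\DD_n$ equal to a fixed point. This gives a random probability $\Pi^n$ on $S^\DD$. If $h$ depends only on the coordinates up to time $t$, then $\Pi^n(h)$ is $\F_t$-measurable.

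Let $h\in\mathcal C_s$, and let $n$ be so large that $s=t_j$ and all the times involved in $h$ belong to $\DD_n$. Summing over words of length $j+1$, define
\[
\eta^{n,h}=\sum_wh(w)\,\eta^w.
\]
This is a component on $[s,\infty)$; call its density $\theta^{n,h}$. Let $t\in\DD_n$ with $t\ge s$. Extend the words up to time $t$. Each resulting component is carried, at time $t$, by the last cell of its word. Hence, for $\varphi\in C(S)$,
\begin{equation}\label{eq:osc}
\big|\Pi^n\big(h\,\varphi(\xi_t)\big)-\eta^{n,h}_t(\varphi)\big|\le\sup_{\mathrm{dist}(x,x')\le1/n}|\varphi(x)-\varphi(x')|.
\end{equation}

\step2 \emph{Passage to the limit.} By a diagonal extraction, we may assume two convergences. First, each $\theta^{n,h}$ converges weakly in $L^2(e^{-t}\mathfrak m)$ to some $\theta^h\in[0,1]$. As the densities are bounded, they then converge against every function of $L^1(\mathfrak m)$. Second, $\Pi^n(F)$ converges weakly in $L^2(\PP)$ for every $F$ in a countable dense $\mathbb Q$-linear subspace of $C(S^\DD)$ containing $1$.

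Almost surely, the limits of the $\Pi^n(F)$ are $\mathbb Q$-linear in $F$, bounded by $\|F\|_\infty$, and equal to $1$ for $F=1$. They therefore define a random probability $\Pi$ on $S^\DD$, and the convergence extends to all $F\in C(S^\DD)$. If $F$ depends only on the coordinates up to time $t$, then $\Pi(F)$ is $\F_t$-measurable.

For dyadic $t\ge s$, apply \eqref{eq:weak} to $\eta^{n,h}$ on $[t,\infty)$. Using \eqref{eq:osc} and letting $n\to\infty$, we get
\[
\E\,\Pi\big(h\,f_t(\xi_t)\big)=-\E\int_t^\infty\mu_u(\theta^h\A f)\,du,\qquad f\in\mathcal D.
\]
By Lemma \ref{lem:weak}, there is a component on $[t,\infty)$ with density $\theta^h$ which starts from $\Pi(h\,;\xi_t\in\cdot)$. Two components with the same density agree on their common time interval. We thus have a single component $\eta^h$ on $[s,\infty)$ such that
\begin{equation}\label{eq:etah}
\eta^h_t(\varphi)=\Pi\big(h\,\varphi(\xi_t)\big)\qquad\text{for all dyadic }t\ge s.
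\end{equation}
For $h=1$ and $s=0$, this component is $\mu$.

\step3 \emph{Regularity of paths.} Put $\bar\Omega=\Omega\times S^\DD$ and $\bar\PP=\PP(d\omega)\,\Pi_\omega(d\xi)$. Let $\GG$ be the usual augmentation of $\G^0_t=\F_t\otimes\sigma(\xi_q,q\le t)$. By the measurability of $\Pi$ noted in Step 2, this extension is compatible.

Fix $\varphi\in\T$ and dyadic times $s<t$. Let $H=\sum_l\one_{\Omega_l}h_l$, where $(\Omega_l)$ is a finite $\F_s$-measurable partition and $h_l\in\mathcal C_s$. By \eqref{eq:etah}, \eqref{eq:bound} and \eqref{eq:norm},
\[
\bar\E\big[H\big(\varphi(\xi_t)-\varphi(\xi_s)\big)\big]=\sum_l\E\Big[\one_{\Omega_l}\int_s^t\eta^{h_l}_u(L\varphi)\,du\Big]\le C_\varphi(t-s).
\]
By density in $L^1(\bar\PP)$, the bound holds for every $\G^0_s$-measurable $H\in[0,1]$. Apply it to Doob's upcrossing strategy on finite sets of dyadic times. The expected number of upcrossings of any interval by $\varphi(\xi)$ on $\DD\cap[0,T]$ is then finite.

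Letting $\varphi$ run through a countable dense set, we see that $\xi$ almost surely has one-sided limits along $\DD$ at every time. Define $X_t=\lim_{q\downarrow t}\xi_q$. This process is c\`adl\`ag and $\GG$-adapted. Taking right limits in \eqref{eq:etah}, we have almost surely
\begin{equation}\label{eq:etaX}
\eta^h_t=\Pi(h\,;X_t\in\cdot)\qquad\text{for all }t\ge s.
\end{equation}
The case $h=1$ proves (i).

\step4 \emph{The martingale property.} Let $h\in\mathcal C_s$ and $t\ge s$. By \eqref{eq:etaX} and Lemma \ref{lem:fubini}, the conditional expectation $\bar\E[h(R^\varphi_t-R^\varphi_s)\mid\F_\infty]$ equals
\[
\eta^h_t(\varphi)-\eta^h_s(\varphi)-\int_s^t\eta^h_u(L\varphi)\,du-\int_s^t\eta^h_u(\Gamma\varphi)\cdot dB_u-\int_{(s,t]\times E}\eta^h_{u-}(J\varphi)\,d\tilde N.
\]
This is zero, because $\eta^h$ is a component. So $R^\varphi_t-R^\varphi_s$ has mean zero given $\F_\infty\vee\G^0_s$, for every dyadic $s\le t$. The process $R^\varphi$ is c\`adl\`ag, and its supremum on bounded intervals is integrable by Doob's inequality. Letting $s$ decrease to an arbitrary time shows that $R^\varphi$ is an $\HH$-martingale. \qed

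\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We set all coefficients to zero on $\{\kappa=\infty\}$. This set is null for $dt\,\PP(d\omega)\,\mu_t(dx)$. The change therefore affects neither \eqref{eq:spde} nor the validity of \eqref{eq:sde} for a process with conditional laws $\mu_t$.

\step1 \emph{Construction of $X$.} Take $S=\R^d\cup\{\infty\}$ and $\T=\T_d$. At the point $\infty$, set $L$, $\Gamma$, $J$ and $\kappa$ to zero. Assumption \ref{ass:abs}(a) follows from \eqref{eq:taylor}, and (b) is the chain rule. For (c), note that
\[
L(\Phi\circ\psi)-\nabla\Phi(\psi)\cdot L\psi=\tfrac12\nabla^2\Phi(\psi):\nabla\psi\,(\sigma\sigma^\top+\gamma\gamma^\top)\nabla\psi^\top+\int_{\bar E}D_\Phi\big(\psi(x),\psi(x+g)\big)\,\bar\nu(de).
\]
When $\Phi$ is convex, the contributions of $\sigma$ and of the private jumps are nonnegative, which gives (c). Let $X$ be the process given by Proposition \ref{prop:compact}.

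Let $\zeta$ be smooth, radial and nondecreasing in $|x|$, equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge2$. Put $\zeta_a(x)=\zeta(x/a)$ for $a\ge1$. The norms $\|\zeta_a\|_*$ are bounded, so $|L\zeta_a|\le C\kappa$. For $|x|<a$,
\[
0\le L\zeta_a(x)\le\bar\nu\big(|g|\ge a-|x|\big)\xrightarrow[a\to\infty]{}0.
\]
By dominated convergence, the right side of \eqref{eq:max} with $\varphi=\zeta_a$ tends to zero. Hence $X$ is almost surely bounded on bounded intervals. It is thus a c\`adl\`ag process in $\R^d$, and its conditional laws are the $\mu_t$.

The process $\varphi(X)-\int L\varphi(X)\,ds$ is a $\GG$-local martingale for $\varphi\in\T_d$. By a cut-off, the same holds for $\varphi(x)=e^{iu\cdot x}$. Fact (F1) of the Appendix shows that $X$ is a $\GG$-semimartingale with the following characteristics, evaluated at $X_{t-}$. Its drift is $b$, relative to the truncation $\chi$. Its diffusion matrix is $\sigma\sigma^\top+\gamma\gamma^\top$. Its jump kernel is the image of $\bar\nu$ under $g$, restricted to nonzero jumps.

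\step2 \emph{Jumps at common times.} Let $\tau>0$ be finite and $\F_\infty$-measurable. It is a predictable time of $\HH$, so
\[
\bar\E[\Delta R^\varphi_\tau\mid\mathcal H_{\tau-}]=0\qquad\text{for all }\varphi\in\T_d.
\]
Therefore the law of $X_\tau$ given $\mathcal H_{\tau-}$ is $Q_{\tau,z}(X_{\tau-},\cdot)$ if $(\tau,z)$ is an atom of $N$. If $\tau$ carries no atom, then $X_\tau=X_{\tau-}$ almost surely. Enumerating the atoms of $N$, we get, for every nonnegative $\HH$-predictable $H$,
\begin{equation}\label{eq:atoms}
\bar\E\int H(t,z,\Delta X_t)\,N(dt,dz)=\bar\E\iint_0^1H\big(t,z,g(t,X_{t-},(z,v))\big)\,dv\,N(dt,dz).
\end{equation}

\step3 \emph{The private martingales.} Let $\Xi(dt,dy)$ be the measure of the jumps of $X$ at times carrying no atom of $N$. By \eqref{eq:atoms} and Step 1, its $\GG$-compensator is $dt\,K(t,X_{t-},dy)$. By Step 2, $\Xi$ does not charge the jump times of any given $\FF$-martingale. Its compensated counting processes therefore have zero bracket with all bounded $\FF$-martingales. By Lemma \ref{lem:orth}, $\Xi$ has the same compensator in $\HH$.

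Next, put $O=X^c-\int\gamma\,dB$, where $X^c$ is the continuous martingale part of $X$ in $\GG$. The continuous martingale part of $R^\varphi$ is $\int\nabla\varphi(X)\cdot dO$. Let $Y$ be a bounded $\FF$-martingale. Its continuous part $Y^c$ is the same in $\FF$ and in $\GG$, and is locally bounded. By Lemma \ref{lem:orth},
\[
\Big\langle\int\nabla\varphi(X)\cdot dO,\;Y\Big\rangle=\langle R^\varphi,Y^c\rangle=0.
\]
Choosing $\varphi$ equal to a coordinate on large balls, we find $\langle O,Y\rangle=0$. So $O$ is an $\HH$-local martingale, by Lemma \ref{lem:orth} again. We also get $\langle O,B\rangle=0$, whence $\langle O\rangle=\int\sigma\sigma^\top ds$.

\step4 \emph{The private noise.} Take a product extension with three further independent objects. These are a Brownian motion $W'$, a Poisson measure $N'$ on $\R_+\times\R_+$ of Lebesgue intensity, and a sequence of uniform variables. One uniform variable is revealed at each of the countably many atoms of $N$ and $\Xi$. This standard enlargement \cite[Section 2.1.4]{JP} preserves $\GG$-martingales, $\HH$-martingales and compatibility. Put
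\[
W=\int\sigma^+\,dO+\int(I-\sigma^+\sigma)\,dW'.
\]
By L\'evy's theorem, $W$ is an $\HH$-Brownian motion. It is $\GG$-adapted, and $O=\int\sigma\,dW$.

Let $\varrho(t,z,y;dv)$ be the conditional law of a uniform $v$ given $g(t,X_{t-},(z,v))=y$. For $y\ne0$, let $\varrho'(t,y;de)$ be the conditional law of $e$ given $g(t,X_{t-},e)=y$, under Lebesgue measure on $\R_+$. By the disintegration theorem with parameters, both kernels can be chosen $\GG$-predictable. We build $\bar N$ from three kinds of atoms.
\begin{itemize}
\item Each atom $(t,z)$ of $N$ receives a mark $v$ drawn from $\varrho(t,z,\Delta X_t;\cdot)$.
\item Each atom $(t,y)$ of $\Xi$ gives an atom $(t,e)$, with $e$ drawn from $\varrho'(t,y;\cdot)$.
\item We keep the atoms $(t,e)$ of $N'$ for which $g(t,X_{t-},e)=0$.
\end{itemize}
By \eqref{eq:atoms} and the definition of $\varrho$, the first family has $\HH$-compensator $N(dt,dz)\,dv$. By Step 3 and the definition of $\varrho'$, the second has $\HH$-compensator $\one_{\{g\ne0\}}dt\,de$. The third has $\HH$-compensator $\one_{\{g=0\}}dt\,de$. So $(W,\bar N)$ is a private noise.

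By construction, $X$ jumps only at atoms $(t,e)$ of $\bar N$, and there $\Delta X_t=g(t,X_{t-},e)$. Moreover $X^c=\int\sigma\,dW+\int\gamma\,dB$. The canonical representation of $X$ in (F1) is therefore \eqref{eq:sde}. \qed

\section{Proof of Theorem \ref{thm:second}}\label{sec:second}

\step1 \emph{A measure-valued process.} We apply Proposition \ref{prop:compact} with $\Omega$ reduced to a point, and with $B$ and $N$ absent. We take $S=\cP(\R^d\cup\{\infty\})$. We let $\T$ be the space of cylinder functions, which is dense by the Stone--Weierstrass theorem. The operator is $\M$, and the dominating function is $m(\kappa)$. Both are set to zero if $m\notin\cP(\R^d)$ or $m(\kappa)=\infty$.

In \eqref{eq:M}, $\M$ acts on $f$ as an operator of L\'evy type. This gives Assumption \ref{ass:abs}(c), as in Step 1 of Section \ref{sec:main}. Part (a) follows from \eqref{eq:taylor} and the inequalities $|m(\Gamma\psi)|^2\le m(|\Gamma\psi|^2)$ and $|m(J\psi)|^2\le m(|J\psi|^2)$. Part (b) is empty. By \eqref{eq:fpe}, the curve $(P_t)$ is continuous in $\cP(S)$ and solves the corresponding equation.

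We obtain a c\`adl\`ag $S$-valued process $\mu$ with $\Law(\mu_t)=P_t$, such that $F(\mu_t)-\int_0^t\M_sF(\mu_s)\,ds$ is a local martingale for every cylinder function $F$.

Take $F(m)=m(\zeta_a)$, for which $\M F(m)=m(L\zeta_a)$. Inequality \eqref{eq:max} and dominated convergence show that $\sup_{t\le T}\mu_t(\zeta_a)\to0$ in probability as $a\to\infty$. By monotonicity, the convergence is almost sure. So $\mu_t$ and $\mu_{t-}$ belong to $\cP(\R^d)$ for all $t$, and $\mu$ is c\`adl\`ag in $\cP(\R^d)$.

\step2 \emph{The common jumps.} Let $(\varphi_i)$ be dense in $\T_d$ for $\|\cdot\|_*$, and put $v^i_t=\mu_{t-}(\Gamma_t\varphi_i)\in\R^r$. By (F1), the $\mu(\varphi_i)$ are bounded semimartingales with drifts $\mu_t(L_t\varphi_i)$. Their continuous martingale parts $M^i$ satisfy $d\langle M^i,M^j\rangle=v^i\cdot v^j\,dt$.

The point process of the nonzero jumps $(\Delta\mu_t(\varphi_i))_{i\ge1}$ has as compensator $dt$ times the image of $\nu$ under $z\mapsto(\mu_{t-}(J_{t,z}\varphi_i))_{i\ge1}$. Indeed, (F1) gives this for each finite set of coordinates. By (F2), an extension carries a Poisson measure $N$ of intensity $dt\,\nu(dz)$ such that
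\[
\Delta\mu_t(\varphi_i)=\int_E\mu_{t-}(J_{t,z}\varphi_i)\,N(\{t\},dz)\qquad\text{for all $i$ and $t$}.
\]
The purely discontinuous martingale part of $\mu(\varphi_i)$ is therefore $\int\mu_{t-}(J\varphi_i)\,d\tilde N$.

\step3 \emph{The common Brownian motion.} Let $p_t$ be the orthogonal projection onto the span of all the $v^i_t$. Let $n_t$ be the least $n\ge1$ such that $v^1_t,\dots,v^n_t$ generate this span. Let $V^n_t$ be the matrix with rows $v^1_t,\dots,v^n_t$. With an independent Brownian motion $B'$, put
\[
B=\sum_n\int\one_{\{n_t=n\}}(V^n_t)^+\,d(M^1,\dots,M^n)_t+\int(I-p_t)\,dB'_t.
\]
The terms are orthogonal, and their brackets add up to $tI$. So $B$ is a Brownian motion. Moreover $d\langle B,M^i\rangle=p_tv^i_t\,dt=v^i_t\,dt$. It follows that $M^i-\int v^i\cdot dB$ has zero bracket, so $M^i=\int v^i\cdot dB$.

Thus \eqref{eq:spde} holds for each $\varphi_i$. By \eqref{eq:taylor}, it holds for all $\varphi\in\T_d$. Assumption \ref{ass:P} implies Assumption \ref{ass:mu}, so Theorem \ref{thm:main} gives the last assertion. \qed

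\section{Proofs of Theorem \ref{thm:mimic} and Corollary \ref{cor:control}}\label{sec:mimic}

\begin{proof}[Proof of Theorem \ref{thm:mimic}]
We first check that the coefficients exist. The conditional expectations are well defined, since the weights in \eqref{eq:kappa} are functions of $X_{t-}$. In (a), the matrix prescribed for $\sigma\sigma^\top$ is nonnegative by Jensen's inequality. The projected kernels are obtained by disintegration. They are images of Lebesgue measure under measurable maps, by the quantile transform, applied on each annulus in the case of $K$. Jensen's inequality also gives $\kappa\le[\kappa^0]_1$ in case (a) and $\kappa\le[\kappa^0]_2$ in case (b).

\step1 \emph{Part (a).} Let $L^0_t\varphi$, $\Gamma^0_t\varphi$ and $J^0_{t,z}\varphi$ be formed with the coefficients of $X$, at the point $X_{t-}$. Put $\Psi_t(e)=\varphi(X_{t-}+g^0_t(e))-\varphi(X_{t-})$. Then
\[
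\int\Psi\,d(\bar N-dt\,\bar\nu)=\int J^0\varphi\,d\tilde N+\int\Psi\,d(\bar N-\bar N^p).
\]
This is clear for bounded integrands supported by a set of finite intensity, and it extends by continuity in $L^2$. It\^o's formula now gives
\[
\varphi(X_t)=\varphi(X_0)+\int_0^tL^0_s\varphi\,ds+\int_0^t\Gamma^0_s\varphi\cdot dB_s+\int_{(0,t]\times E}J^0_{s,z}\varphi\,d\tilde N+R_t.
\]
Here $R=\int\nabla\varphi(X)\cdot\sigma^0\,dW+\int\Psi\,d(\bar N-\bar N^p)$ is a square integrable $\HH$-martingale starting from zero.

Condition on $\F_\infty$. The term $R_t$ disappears, and Lemma \ref{lem:fubini} applies to the three integrals. By the tower property, the projection of an integrand $H$ in that lemma is $\mu_{t-}([H]_1)$. The quantities $L^0\varphi$, $\Gamma^0\varphi$ and $J^0\varphi$ are linear in the objects projected in (a). Therefore $\mu$ solves \eqref{eq:spde} with the coefficients of (a), and Theorem \ref{thm:main} applies.

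\step2 \emph{Part (b).} In this case, the martingale terms in the equation of Step 1 have integrands $\mu_{t-}(\Gamma\varphi)$ and $\mu_{t-}(J\varphi)$, formed with the Markovian functions $\gamma$ and $g$. Apply It\^o's formula to $F(\mu_t)=f(\mu_t(\psi))$ and take expectations. The second-order term and the jump term are those of \eqref{eq:M}. The drift term is
\begin{align*}
\bar\E\int_0^t\nabla f(\mu_s(\psi))\cdot L^0_s\psi\,ds
&=\bar\E\int_0^t\nabla f(\mu_s(\psi))\cdot[L^0\psi]_2(s,X_s,\mu_s)\,ds\\
&=\E\int_0^t\nabla f(\mu_s(\psi))\cdot\mu_s(L_s\psi)\,ds,
\end{align*}
where $L$ is formed with the coefficients of (b). So $P_t=\Law(\mu_t)$ satisfies \eqref{eq:fpe} and Assumption \ref{ass:P}. Theorem \ref{thm:second} provides $(\hat X,\hat\mu)$. Both $(X_t,\mu_t)$ and $(\hat X_t,\hat\mu_t)$ have law $m(dx)\,P_t(dm)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:control}]
Set the coefficients to zero after time $T$, and put $\hat\alpha=[\alpha]_2$. It takes values in $A$, because $A$ is closed and convex. By affinity, the controlled coefficients evaluated at $a=\hat\alpha(t,x,m)$ satisfy the conditions of Theorem \ref{thm:mimic}(b). That theorem gives a solution with this feedback and with the same laws of $(X_t,\mu_t)$. The terminal cost is unchanged. The running cost does not increase, by Jensen's inequality.
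\end{proof}

\section{Appendix}

\subsection{Results quoted from the literature}

\noindent\textbf{(F1)} (\cite[Theorems II.2.42 and II.2.34]{JS}.) Let $X$ be a c\`adl\`ag adapted process in $\R^k$. Let $\mathcal L_t$ be a predictable operator of L\'evy type, with drift $b$, diffusion matrix $a$ and jump kernel $n$, such that $|b|+|a|+\int1\wedge|y|^2\,n(dy)$ is almost surely locally integrable in time. Suppose that $\varphi(X)-\int\mathcal L\varphi(X_-)\,dt$ is a local martingale for all $\varphi(x)=e^{iu\cdot x}$. Then $X$ is a semimartingale with differential characteristics $(b,a,n)$. It is the sum of $X_0$, the drift, $X^c$, the compensated truncated jumps and the remaining jumps.

Passing from a fixed truncation to $\chi(X_{t-},\cdot)$ only changes the drift, since $X_-$ is locally bounded.

\medskip
\noindent\textbf{(F2)} (\cite[Theorem II.7.4]{IW}.) Consider a point process whose compensator is $dt$ times the image of a $\sigma$-finite measure $\nu$ on a standard Borel space under a predictable map $\vartheta(t,\omega,z)$, with one cemetery value discarded. Then, on an extension, the point process is the image under $\vartheta$ of a Poisson random measure of intensity $dt\,\nu(dz)$.

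\subsection{Auxiliary lemmas}

Both lemmas concern a compatible extension.

\begin{lemma}\label{lem:fubini}
Let $H$ be $\GG$-predictable. Let $\hat H$ be its conditional expectation given the $\FF$-predictable $\sigma$-field, under $dt\,\bar\PP$, or under $dt\,\nu_t(dz)\,\bar\PP$ if $H$ depends on $z$. If $H$ is square integrable, then
\[
\bar\E\Big[\int H\cdot dB\Bigm|\F_\infty\Big]=\int\hat H\cdot dB,\qquad\bar\E\Big[\int H\,d\tilde N\Bigm|\F_\infty\Big]=\int\hat H\,d\tilde N.
\]
The same holds for $\int H\,dt$ if $H$ is integrable.
\end{lemma}

\begin{proof}
First let $H=H_0\one_{(s,t]}$, or $H=H_0\one_{(s,t]}\one_C(z)$ with $\nu(C)<\infty$, where $H_0$ is bounded and $\G_s$-measurable. By compatibility, $\bar\E[H_0\mid\F_\infty]$ is $\F_s$-measurable. So $\hat H$ is obtained by putting this variable in place of $H_0$, and the identities are immediate. Linear combinations of such integrands are dense. Both sides are continuous in $L^2$, or in $L^1$ for the integral in $dt$.
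\end{proof}

\begin{lemma}\label{lem:orth}
A $\GG$-local martingale $R$ with bounded jumps and $R_0=0$ is an $\HH$-local martingale if and only if $\langle R,Y\rangle=0$ for every bounded $\FF$-martingale $Y$.
\end{lemma}

\begin{proof}
After stopping at $\GG$-stopping times, we may assume that $R$ is bounded. Let $s<t$, and let $H$ be bounded and $\G_s$-measurable. Since $Y$ is a $\GG$-martingale,
\[
\bar\E\big[HY_\infty(R_t-R_s)\big]=\bar\E\big[H(Y_tR_t-Y_sR_s)\big].
\]
The left side vanishes for all $s$, $t$, $H$ and $Y$ exactly when $R$ is an $\HH$-martingale. The right side vanishes for all of them exactly when every product $RY$ is a $\GG$-martingale.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Amb} L. Ambrosio. Transport equation and Cauchy problem for BV vector fields. \emph{Invent. Math.} 158 (2004).
\bibitem{BWWY} L. Bo, J. Wang, X. Wei and X. Yu. Mean field control with Poissonian common noise: a pathwise compactification approach. arXiv:2505.23441.
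\bibitem{BRS} V. I. Bogachev, M. R\"ockner and S. V. Shaposhnikov. On the Ambrosio--Figalli--Trevisan superposition principle for probability solutions to Fokker--Planck--Kolmogorov equations. \emph{J. Dynam. Differential Equations} 33 (2021).
\bibitem{BS} G. Brunick and S. Shreve. Mimicking an It\^o process by a solution of a stochastic differential equation. \emph{Ann. Appl. Probab.} 23 (2013).
\bibitem{Ech} P. Echeverr\'ia. A criterion for invariant measures of Markov processes. \emph{Z. Wahrsch. Verw. Gebiete} 61 (1982).
\bibitem{EK} S. N. Ethier and T. G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
\bibitem{FM} Q. Feng and J. Ma. Superpositions for general conditional McKean--Vlasov stochastic differential equations. arXiv:2506.15341.
\bibitem{Fig} A. Figalli. Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients. \emph{J. Funct. Anal.} 254 (2008).
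\bibitem{Gyo} I. Gy\"ongy. Mimicking the one-dimensional marginal distributions of processes having an It\^o differential. \emph{Probab. Theory Related Fields} 71 (1986).
\bibitem{IW} N. Ikeda and S. Watanabe. \emph{Stochastic Differential Equations and Diffusion Processes}. Second edition, North-Holland, 1989.
\bibitem{JP} J. Jacod and P. Protter. \emph{Discretization of Processes}. Springer, 2012.
\bibitem{JS} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Second edition, Springer, 2003.
\bibitem{KS} T. G. Kurtz and R. H. Stockbridge. Existence of Markov controls and characterization of optimal Markov controls. \emph{SIAM J. Control Optim.} 36 (1998).
\bibitem{LSZ} D. Lacker, M. Shkolnikov and J. Zhang. Superposition and mimicking theorems for conditional McKean--Vlasov equations. \emph{J. Eur. Math. Soc.} 25 (2023), 3229--3288.
\bibitem{LL} M. Larsson and S. Long. Markovian projections for It\^o semimartingales with jumps. arXiv:2403.15980.
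\bibitem{LLM} E. L\"ocherbach, D. Loukianova and E. Marini. Weak conditional propagation of chaos for systems of interacting particles with nearly stable jumps. arXiv:2511.09220.
\bibitem{Qiao} H. Qiao. Superposition principles for the Zakai equations and the Fokker--Planck equations on measure spaces. arXiv:2007.02079.
\bibitem{Reh} M. Rehmeier. Linearization and a superposition principle for deterministic and stochastic nonlinear Fokker--Planck--Kolmogorov equations. arXiv:2012.13530.
\bibitem{RXZ} M. R\"ockner, L. Xie and X. Zhang. Superposition principle for non-local Fokker--Planck--Kolmogorov operators. \emph{Probab. Theory Related Fields} 178 (2020).
\bibitem{Tre} D. Trevisan. Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients. \emph{Electron. J. Probab.} 21 (2016).
\end{thebibliography}

\end{document}
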